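\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\title{The critical exponent of the mixed local-nonlocal $(p,q)$ Lane--Emden equation: a Liouville theorem, and entire solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical exponent of the equation
\[
-\Delta_pu+(-\Delta)^s_qu=u^{r-1}\qquad\text{in }\R^N
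\]
for all $N\ge1$, $p,q>1$ and $0<s<1$. It is the smaller of the two Sobolev exponents, $r_*=\min\{p^*,q_s^*\}$. We prove: (i) existence of a bounded positive solution for every $r>r_*$; (ii) a localized Pohozaev inequality for weak solutions; (iii) nonexistence of positive solutions for $1<r<r_*$, with no assumption of finite energy, decay, global boundedness or symmetry; and (iv) nonexistence at $r=r_*$ when $p=q=2$ and $s\ge1/2$. In particular, the critical power for $-\Delta u+(-\Delta)^su=u^m$ is $m=\frac{N+2s}{N-2s}$. This answers a question left open by Guo, Li and Xie.
\end{abstract}

\section{Introduction}
Whether a reaction-diffusion equation has a positive steady state in the whole space is usually decided by scaling. Gidas and Spruck \cite{GS} proved that $-\Delta u=u^{r-1}$ has no positive solution in $\R^N$ when $2<r<\frac{2N}{N-2}$. Their theorem assumes nothing at infinity, and for this reason it underlies the blow-up approach to a priori estimates. We look for its counterpart when two kinds of diffusion act together. The first is the $p$-Laplacian $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. The second is the fractional $q$-Laplacian
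\[
(-\Delta)^s_qu(x)=c_0\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{N+sq}}\,dy,
\]
where $c_0>0$ is any fixed constant. We write $\Lo=-\Delta_p+(-\Delta)^s_q$.

\medskip
For a single homogeneous operator much is known. Serrin and Zou \cite{SZ} treated the $p$-Laplacian by differential identities. The fractional Laplacian is handled by the Kelvin transform and moving planes or spheres \cite{CLL,CLO,Li}. For systems, Souplet \cite{So} combined a local Pohozaev identity with universal integral bounds, and the Lane--Emden conjecture and its fractional version were recently proved in \cite{OA,MW}.

\medskip
The local theory of mixed operators is well developed, see \cite{BDVV,DM,GK}, but their Liouville theory has two gaps. On one side, the results without conditions at infinity concern supersolutions, so they stop at the Serrin exponent. For
\begin{equation}\label{eq:linear}
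-\Delta u+(-\Delta)^su=u^m\qquad\text{in }\R^N,
\end{equation}
Guo, Li and Xie \cite{GLX} excluded positive supersolutions for $m\le\frac N{N-2s}$. Del Pezzo, Pichucho and Quaas \cite{DPQ} studied the Serrin exponent of general sums of fractional $p$-Laplacians. On the other side, the Pohozaev identities of Anthal and Garain \cite{AG} and of Malhotra, Gupta and Sreenadh \cite{MGS} reach larger exponents, but apply to solutions of finite energy. Existence results can be found in \cite{BDQ,HS,MGS}. In \cite[Remark 1.3]{GLX} the critical power of \eqref{eq:linear} is located in the interval $[\frac N{N-2s},\frac{N+2}{N-2})$, and its value is left open.

\subsection*{Motivation and the two Sobolev exponents}
Throughout, $N\ge1$, $p,q>1$ and $0<s<1$. For $r>1$ we consider
\begin{equation}\tag{$\mathcal P$}\label{eq:P}
-\Delta_pu+(-\Delta)^s_qu=u^{r-1},\qquad u\ge0\quad\text{in }\R^N.
\end{equation}
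Set
\[
p^*=\frac{Np}{(N-p)^+},\qquad q_s^*=\frac{Nq}{(N-sq)^+},\qquad r_*=\min\{p^*,q_s^*\},\qquad r^*=\max\{p^*,q_s^*\},
\]
where the value $\infty$ is allowed.

The operator $\Lo$ was studied by Gupta, Malhotra and Sreenadh \cite{GMS}. They measure both operators against the one rescaling that preserves the $L^r$ norm. In the \emph{isocritical} regime $r=p^*=q_s^*$ it preserves both energies, and they obtain a ground state and its decay. They also use repeatedly that the two operators respond to a truncation with the same sign, so that the different homogeneities do no harm.

We consider solutions of possibly infinite energy. If $r<r_*$, a similar rescaling makes the coefficients of both operators small at large scales. A Liouville theorem therefore follows from a local energy bound which is uniform in the two coefficients. We obtain this bound by cutting the solution at its own translates and, as in \cite{GMS}, at constants.

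\subsection*{Main results and methodology}
Weak solutions are locally bounded and have locally finite energy, see Definition \ref{def:sol}. At infinity we only require the integrability needed to define $(-\Delta)^s_qu$.

\medskip
\noindent\textbf{Existence above the threshold (Section \ref{sec:ex}).}\\
For $r_*<r<r^*$ a standard minimization applies (compare \cite{HS,MGS}), which we include for completeness. For $r\ge r^*$ we construct solutions of height one in large balls by a fixed point argument. The isocritical case was first obtained in \cite{GMS}, for $sq>1$.

\begin{theorem}\label{thm:ex}
If $r>r_*$, or if $r=p^*=q_s^*$, then \eqref{eq:P} has a bounded, positive, radially nonincreasing weak solution.
\end{theorem}

\noindent\textbf{The Liouville theorem (Sections \ref{sec:univ}--\ref{sec:liou}).}\\
The difficulty with a localized Pohozaev identity is that its boundary terms are as large as the energy one wants to bound. We avoid them as follows. Given a direction $e$, we form the running minimum of the translates $u(\cdot+nhe)$, $0\le nh\le\ell$, and test the equation of each translate with the amount by which it lowers the minimum. By convexity the sum telescopes, for each operator separately. Reflection symmetry gives a further gain, and after averaging over $e$ the sharp constants $1/p^*$ and $1/q_s^*$ appear (Proposition \ref{prop:poh}). The main error comes from long segments inside superlevel sets. At high levels these sets are small, so such segments occur in few directions. At low levels the energy is universally bounded.

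The test functions lengthen the intervals in which lines meet the superlevel sets. The idea of deforming a function through these intervals belongs to continuous Steiner symmetrization \cite{Br}; see \cite{CHVY} for its use with nonlocal interactions.

The argument covers more general nonlinearities. Let $f$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$, let $F(t)=\int_0^tf$, and assume
\begin{equation}\label{eq:f}
r_0F(t)\le tf(t)\le rF(t)\quad\text{for }t>0,\qquad\text{where }1<r_0\le r<r_*.
\end{equation}

\begin{theorem}\label{thm:liou}
Assume \eqref{eq:f}. Then every nonnegative weak solution of $\Lo u=f(u)$ in $\R^N$ vanishes identically. In particular, \eqref{eq:P} has only the zero solution for $1<r<r_*$.
\end{theorem}

Theorems \ref{thm:ex} and \ref{thm:liou} show that $r_*$ is the critical exponent of \eqref{eq:P}. For \eqref{eq:linear} the critical power is thus $\frac{N+2s}{N-2s}$, for every $s\in(0,1)$ and $N>2s$.

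\medskip
\noindent\textbf{The threshold for the linear operator (Section \ref{sec:end}).}\\
The operator $-\Delta+(-\Delta)^s$ is not conformally invariant. For $s\ge1/2$, however, its Green function satisfies an inequality under inversions which suffices for moving spheres.

\begin{theorem}\label{thm:end}
Let $N\ge2$, $1/2\le s<1$ and $m>0$. Then \eqref{eq:linear} has a positive weak solution if and only if $m>\frac{N+2s}{N-2s}$.
\end{theorem}

\begin{remark}
Apart from Theorem \ref{thm:end}, we do not decide the single value $r=r_*$ when $p^*\ne q_s^*$.
\end{remark}

\subsection*{Plan of the paper}
Section \ref{sec:pre} contains the definitions and a truncation estimate. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}. Section \ref{sec:univ} bounds the size of superlevel sets, and Section \ref{sec:poh} proves the localized Pohozaev inequality. These give Theorem \ref{thm:liou} in Section \ref{sec:liou}. Section \ref{sec:end} proves Theorem \ref{thm:end}.

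\section{Notations and Preliminaries}\label{sec:pre}
\subsection{Notations}
\begin{itemize}
\item $t^\pm=\max\{\pm t,0\}$, $J_q(t)=|t|^{q-2}t$, $1/\infty=0$, and $k=N+p+q$.
\item $B_R=B_R(0)$, and $2B$ is the ball concentric with $B$ of twice the radius.
\item $K(z)=c_0|z|^{-N-sq}$. In double integrals, kernels are evaluated at $z=x-y$.
\item $\delta u=(u(x)-u(y))^+$, $\;D_u(x)=\int_{\R^N}(\delta u)^qK\,dy$, and $[u]^q=\int_{\R^N}D_u\,dx$.
\item $\Lo^{a,b}=-a\Delta_p+b(-\Delta)^s_q$ for $a,b>0$.
\item In Sections \ref{sec:pre} and \ref{sec:univ}--\ref{sec:liou}, constants $c,C>0$ depend only on $N,p,q,s,c_0,r_0,r$ unless indicated otherwise. They never depend on $a$ or $b$.
\end{itemize}

\subsection{Notion of solution}
\begin{definition}\label{def:sol}
Let $u\in L^\infty_{\rm loc}\cap W^{1,p}_{\rm loc}\cap W^{s,q}_{\rm loc}(\R^N)$ with $\int|u|^{q-1}(1+|x|)^{-N-sq}dx<\infty$. We call $u$ a weak solution of $\Lo^{a,b}u=g$ in an open set $O$ if
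\[
a\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+b\iint(\delta u)^{q-1}(\varphi(x)-\varphi(y))K\,dx\,dy=\int g\varphi\,dx
\]
for all $\varphi\in L^\infty\cap W^{1,p}\cap W^{s,q}(\R^N)$ with compact support in $O$.
\end{definition}
By symmetry, the double integral equals $\frac12\iint J_q(u(x)-u(y))(\varphi(x)-\varphi(y))K$.

\subsection{Two elementary lemmas}
\begin{lemma}[{\cite[Lemmas 6.1 and 7.1]{Gi}}]\label{lem:it}
\textup{(i)} Let $Z\ge0$ be bounded on $[1,2]$ and satisfy $Z(R_1)\le\frac12Z(R_2)+A(R_2-R_1)^{-m}$ whenever $R_1<R_2$. Then $Z(1)\le C(m)A$.

\textup{(ii)} Let $0\le Y_{j+1}\le A^{j+1}Y_j^{1+\alpha}$ with $A>1$, $\alpha>0$. If $Y_0$ is small in terms of $A$ and $\alpha$, then $Y_j\to0$.
\end{lemma}

\begin{lemma}\label{lem:poin}
There is $\lambda_0(N)\in(0,1)$, with $\lambda_0^N<|B_1|/2$, such that the following holds. Let $B$ be a ball with radius in $[1,2]$, and let $Z\subset B$ with $|Z|\le\lambda^N$ and $\lambda\le\lambda_0$. Then
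\[
\int_Bv^p\le C\lambda^p\int_B|\nabla v|^p,\qquad \int_{B\setminus Z}K(x-y)\,dy\ge c\lambda^{-sq}
\]
for every nonnegative $v\in W^{1,p}(B)$ vanishing on $B\setminus Z$, and every $x\in B$.
\end{lemma}
\begin{proof}
The Sobolev--Poincar\'e inequality gives $\|v^p\|_1\le\lambda\|v^p\|_{N/(N-1)}\le C\lambda\|\nabla(v^p)\|_1$, and H\"older's inequality yields the first claim. The second follows from $|B\cap B_{C\lambda}(x)|\ge2\lambda^N$.
\end{proof}

\subsection{Truncation estimate}
The next lemma is a Caccioppoli inequality of the type behind the logarithmic estimates in \cite{DKP,GMS}.

\begin{lemma}\label{lem:cacc}
Let $B$ be a unit ball, and let $w\ge0$ in $\R^N$ solve $\Lo^{a,b}w=g\ge0$ in $2B$. Let $\phi\ge0$ be convex, nonincreasing and Lipschitz on $[0,\infty)$. Assume that, where $\phi>0$, it is $C^1$ and satisfies $\phi\le\omega|\phi'|$ for some function $\omega$. Then
\[
\mathcal I(B):=\int_B\big(g\phi(w)+a|\phi'(w)||\nabla w|^p\big)+b\int_B\int_{\R^N}(\delta w)^{q-1}\big(\phi(w(y))-\phi(w(x))\big)K\,dx\,dy
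\]
satisfies
\begin{equation}\label{eq:cacc}
\mathcal I(B)\le C\int_{2B}\phi(w)\Big(a\,\omega(w)^{p-1}+b\,\omega(w)^{q-1}+b\int_{\R^N}\frac{(\delta w)^{q-1}\,dy}{(1+|x-y|)^{N+sq}}\Big)dx.
\end{equation}
In particular,
\begin{equation}\label{eq:low}
\mathcal I(B)\le C(a+b)T^k\qquad\text{for }\phi(t)=(T-t)^+,\quad T\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Test with $\zeta^k\phi(w)$, where $\zeta$ is a cutoff between $B$ and $2B$. By Young's inequality the local integrand is at most
\[
-\tfrac12\zeta^k|\phi'(w)||\nabla w|^p+C\phi(w)\omega(w)^{p-1}\one_{2B}.
\]
Write $\phi_x=\phi(w(x))$, and similarly $\omega_x$ and $\zeta_x$. The nonlocal integrand is $K$ times
\[
(\delta w)^{q-1}\big(-\zeta_y^k(\phi_y-\phi_x)+\phi_x(\zeta_x^k-\zeta_y^k)\big).
\]
If $\delta w>0$ and $\phi_x>0$, convexity gives $\phi_y-\phi_x\ge\phi_x\,\delta w/\omega_x$. Also $\zeta_x^k-\zeta_y^k\le C(\zeta_y^{k-1}\delta\zeta+(\delta\zeta)^k)$. By Young's inequality the last display is therefore at most
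\[
-\tfrac12\zeta_y^k(\delta w)^{q-1}(\phi_y-\phi_x)+C\phi_x\big(\omega_x^{q-1}(\delta\zeta)^q+(\delta w)^{q-1}(\delta\zeta)^k\big).
\]
Since $\delta\zeta\le C\min\{1,|x-y|\}\one_{2B}(x)$, we obtain \eqref{eq:cacc}. For \eqref{eq:low}, take $\omega=\phi$ and note that $\delta w\le T$ where $\phi_x>0$.
\end{proof}

\section{Existence of Radial Solutions}\label{sec:ex}
In this section $r_*<\infty$. Let
\[
E(u)=\tfrac1p\|\nabla u\|_p^p+\tfrac1q[u]^q,\qquad \X=\{u\in L^{r_*}(\R^N):E(u)<\infty\}.
\]
Symmetric decreasing rearrangement increases neither term of $E$, see \cite{AL}. It is enough to find a nonzero, nonnegative, bounded, radially nonincreasing solution. Indeed, if it vanished outside a ball, a nonnegative test function supported there would make the left-hand side of the equation negative and the right-hand side zero.

\begin{proof}[Proof of Theorem \ref{thm:ex} for $r_*<r<r^*$]
Of the seminorms $\|\nabla\cdot\|_p$ and $[\,\cdot\,]$, let $\mathcal N$ be the one with Sobolev exponent $r^*$, and let $\pi\in\{p,q\}$ be its power. Fix $m$ with $\max\{r,\pi\}<m<r^*$. Then $\|w\|_m\le C_R\,\mathcal N(w)$ for $w$ supported in $B_R$.

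Minimize $E$ over $\{u\in\X:\|u\|_r=1\}$, using a nonnegative radially nonincreasing minimizing sequence $u_n$. It is bounded in $L^{r_*}$, so $u_n\le C|x|^{-N/r_*}$. Hence $(u_n-1)^+$ is supported in a fixed ball and bounded in $L^m$. Thus $u_n^r$ is tight and equi-integrable, and by Helly's theorem a subsequence converges in $L^r$. The limit $u$ is a minimizer and solves $\Lo u=\nu u^{r-1}$ with $\nu>0$.

Let $t_j=t(2-2^{-j})$ with $t\ge1$, and $w_j=(u-t_j)^+$. Testing with $w_{j+1}$ gives
\[
c\|w_{j+1}\|_m^\pi\le\nu\int_{\{u>t_{j+1}\}}u^m\le\nu\,2^{(j+2)m}\|w_j\|_m^m.
\]
For large $t$, Lemma \ref{lem:it}(ii) shows that $u\le2t$. Finally, $\alpha u(\beta x)$ solves \eqref{eq:P} if $\alpha^{p-r}\beta^p=\alpha^{q-r}\beta^{sq}=1/\nu$. This system is solvable because $\frac{r-p}p$ and $\frac{r-q}{sq}$ lie on opposite sides of $\frac rN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex} for $r\ge r^*$]
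Here $p<N$ and $sq<N$.

\textbf{Step 1:} A fixed point. Let $\mathcal C$ be the set of radially nonincreasing functions $v:B_R\to[0,1]$. It is convex and compact in $L^1(B_R)$. For $v\in\mathcal C$, let $w$ be the unique minimizer of $E(w)-\int v^{r-1}w$ among functions in $\X$ vanishing outside $B_R$. By rearrangement, $w$ is nonnegative and radially nonincreasing. Test with $(w-t)^+$, drop the nonnegative nonlocal term, and use the Sobolev inequality. This gives $\int(w-t)^+\le C|\{w>t\}|^{1+p'/N}$ with $p'=p/(p-1)$. Integrating this differential inequality in $t$, we find
\begin{equation}\label{eq:sup}
\|w\|_\infty\le t+C|\{w>t\}|^{p'/N}\qquad(t\ge0),
\end{equation}
with $C$ independent of $R$. By compactness and uniqueness, $w$ depends continuously on $v$ in $L^1$. By \eqref{eq:sup}, so does the number $\|w\|_\infty$. Schauder's theorem gives a fixed point of $v\mapsto(w+1-\|w\|_\infty)^+$. For it,
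\[
\Lo w=((w-\theta)^+)^{r-1}\quad\text{in }B_R,\qquad\theta=\|w\|_\infty-1.
\]

\textbf{Step 2:} We have $\theta\le0$. Suppose $\theta>0$. Compare the minimizer $w$ with $w(\lambda\,\cdot)$, divide by $\lambda-1$ and let $\lambda\downarrow1$. We obtain
\[
\frac{\|\nabla w\|_p^p}{p^*}+\frac{[w]^q}{q_s^*}\le\frac1r\int((w-\theta)^+)^r<\frac1r\int((w-\theta)^+)^{r-1}w=\frac{\|\nabla w\|_p^p+[w]^q}r.
\]
This contradicts $r\ge r^*$. Hence $U_R=w-\theta$ takes values in $[0,1]$, has supremum $1$, and solves \eqref{eq:P} in $B_R$. If $\theta\le-\frac12$, then $U_R\ge\frac12$ everywhere. Otherwise \eqref{eq:sup} with $t=\theta+\frac12$ shows that $U_R\ge\frac12$ on a ball independent of $R$.

\textbf{Step 3:} Let $R\to\infty$. Along a subsequence, $U_R\to U\not\equiv0$ almost everywhere. By \eqref{eq:low} with $T=2$, both energies are locally bounded. Test with $\zeta(U_R-U)$, where $\zeta\ge0$ is a cutoff. The right-hand side, and the terms containing derivatives or differences of $\zeta$, tend to zero. The remaining nonlocal term has nonnegative lower limit, by monotonicity of $J_q$ and weak convergence. Therefore
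\[
\limsup_{R\to\infty}\int\zeta|\nabla U_R|^{p-2}\nabla U_R\cdot\nabla(U_R-U)\le0,
\]
and $\nabla U_R\to\nabla U$ in $L^p_{\rm loc}$. The nonlocal term in the equation passes to the limit by pointwise convergence and the energy bound. So $U$ solves \eqref{eq:P}.
\end{proof}

\section{Universal Estimates}\label{sec:univ}
After rescaling, the equation of Theorem \ref{thm:liou} takes the form
\begin{equation}\label{eq:ab}
\Lo^{a,b}u=f(u),\quad u\ge0\quad\text{in }\R^N,\qquad f\text{ satisfies \eqref{eq:f}},\quad F(1)=1.
\end{equation}
For $t\ge1$ we then have $t^{r_0}\le F(t)\le t^r$ and $f(t)\ge t^{r_0-1}$. Set $\gamma=\frac12\min\{p-1,q-1,r_0-1\}$.

\begin{proposition}\label{prop:univ}
There is $\e_0\in(0,1)$, depending only on the data, such that for $a,b\le\e_0$ every weak solution of \eqref{eq:ab} satisfies
\[
|\{u>T\}\cap B|\le CT^{-\gamma},\qquad b\int_Bu^{q-1}\le C
\]
for all unit balls $B$ and all $T\ge1$.
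\end{proposition}
\begin{proof}
Let $w=u-\essinf u$ and $Z_B=\{w>1\}\cap B$. We apply Lemma \ref{lem:cacc} to $w$ with $g=f(u)$. Let $\lambda\le\lambda_0$ be a small number, to be fixed in Steps 2 and 3, and put $\hat\lambda=\lambda^{\min\{p,sq\}}$.

\textbf{Step 1:} If $\e_0$ is small in terms of $\lambda$, then $\min\{|Z_B|,|B\setminus Z_B|\}\le\lambda^N$ for every $B$.

Let $T\ge2$. Estimate \eqref{eq:low} at the level $2T$ gives $|\{1<w<T\}\cap B|\le C\e_0T^k$. Now use \eqref{eq:low} at the level $2$. If $a\ge b$, it gives $\int_{B\cap\{w<2\}}|\nabla w|^p\le C$. The $L^1$ Poincar\'e inequality for $\min\{(w-1)^+,1\}$ then yields
\[
|B\setminus Z_B|\,|\{w\ge T\}\cap B|\le C|\{1<w<2\}\cap B|^{1-1/p}.
\]
If $b\ge a$, the nonlocal term in \eqref{eq:low} bounds the same product by $CT^{1-q}$. Choosing first $T$ large and then $\e_0$ small, we make $|B\setminus Z_B||Z_B|$ as small as we wish.

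Since $|Z_B|$ depends continuously on the centre of $B$, the same alternative holds for all unit balls.

\textbf{Step 2:} We have $|Z_B|\le\lambda^N$ for all $B$.

Otherwise $|B\setminus Z_B|\le\lambda^N$ for all $B$. Take $\phi=\omega=(1-t)^+$, and set
\[
v=(1-w)^+,\qquad\Phi=\sup_B\int_B(av^p+bv^q)<\infty.
\]
Where $v(x)>0$ we have $\delta w\le v(y)$. So \eqref{eq:cacc} and Young's inequality give $\mathcal I(B)\le C\Phi$. In the double integral of $\mathcal I(B)$ keep only $x\in Z_B$, where the integrand is at least $v(y)^qK$. Lemma \ref{lem:poin} gives $\int_B(av^p+bv^q)\le C\hat\lambda\,\mathcal I(B)$. Thus $\Phi\le C\hat\lambda\Phi$, and $\Phi=0$ for small $\lambda$. This contradicts $\essinf w=0$.

It also follows that $\essinf u<1$. Otherwise $f(u)\ge1$, and \eqref{eq:low} at the level $2$ would give $|B\setminus Z_B|\le C\e_0$.

\textbf{Step 3:} For $L\ge3$ take $\phi=((1+t)^{-\gamma}-(1+L)^{-\gamma})^+$ and $\omega=(1+t)/\gamma$. Now set
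\[
v=1+\min\{w,L\},\qquad\Phi=\sup_B\int_B(av^{p-1-\gamma}+bv^{q-1})<\infty.
\]
Again \eqref{eq:cacc} gives $\mathcal I(B)\le C\Phi$. Apply the first part of Lemma \ref{lem:poin} to $(v^\sigma-2^\sigma)^+$ with $\sigma=(p-1-\gamma)/p$. In the double integral keep only the pairs with $w(x)\ge3$ and $w(y)\le1$, where the integrand is at least $c\,v(x)^{q-1}K$. We obtain $\Phi\le C\hat\lambda\Phi+C$. For small $\lambda$ this bounds $\Phi$ and $\mathcal I(B)$ independently of $L$. Letting $L\to\infty$,
\[
\int_Bf(u)(1+w)^{-\gamma}+b\int_B(1+w)^{q-1}\le C.
\]
Since $w\le u\le1+w$, both assertions follow.
\end{proof}

\section{A Localized Pohozaev Inequality}\label{sec:poh}
Let $u$ solve \eqref{eq:ab}. Let $\eta:\R^N\to[0,1]$ have compact support and Lipschitz constant $\Lambda$. Fix $0<\ell\le1/\Lambda$ and $T>0$, and set
\[
\Omega=\{x:\operatorname{dist}(x,\supp\eta)<2\ell\},\qquad\vartheta=\ell^{-N}\sup_{x\in\Omega}|\{u>T\}\cap B_\ell(x)|.
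\]
With $\bar u=\min\{u,T\}$, the full and the truncated energy densities are
\[
\mathfrak e=a|\nabla u|^p+bD_u+F(u),\qquad
\mathfrak e_T=a|\nabla\bar u|^p+b\int_{B_\ell(x)}(\delta u)^{q-1}\delta\bar u\,K\,dy+F(T).
\]

\begin{proposition}\label{prop:poh}
For all $a,b>0$,
\[
\int\eta F(u)\le\int\eta\Big(\frac a{p^*}|\nabla u|^p+\frac b{q_s^*}D_u\Big)+C(\Lambda\ell+\vartheta)\int_\Omega\mathfrak e+C\int_\Omega\big(\mathfrak e_T+b\ell^{-sq}u^q\big).
\]
\end{proposition}

\subsection{The running minimum}
Fix a unit vector $e$. Let $\chi_e(x,t)=1$ if $|\{\sigma\in(-\ell,\ell):u(x+\sigma e)>t\}|\ge\ell/2$, and $\chi_e(x,t)=0$ otherwise. Polar coordinates centred at $x$ show that
\begin{equation}\label{eq:chi}
\fint_{\mathbb S^{N-1}}\chi_e(x,t)\,de\le C\vartheta\qquad\text{for }x\in\Omega,\ t\ge T.
\end{equation}
While $e$ is fixed, we use the representative of $u$ which is locally absolutely continuous on almost every line parallel to $e$. For $M\in\mathbb N$ put $h=\ell/M$ and
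\[
u_n=u(\cdot+nhe),\qquad\mu_n=\min\{u_0,\dots,u_n\},\qquad\psi_n=\mu_{n-1}-\mu_n.
\]
Then $0\le\psi_n\le|u_{n-1}-u_n|$, and $\mu_n=u_n$ where $\psi_n>0$. Each $u_n$ solves \eqref{eq:ab}, and $\eta\psi_n$ is an admissible test function. Summing over $1\le n\le M$ gives
\begin{equation}\label{eq:sum}
\sum_n\int\eta\psi_nf(u_n)=a\mathcal A_M+b\mathcal B_M[K],
\end{equation}
where
\begin{align*}
\mathcal A_M&=\sum_n\int|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(\eta\psi_n),\\
\mathcal B_M[K]&=\sum_n\iint(\delta u_n)^{q-1}\big((\eta\psi_n)(x)-(\eta\psi_n)(y)\big)K.
\end{align*}
Let $\mu(x)=\min_{0\le\sigma\le\ell}u(x+\sigma e)$. For $\mu(x)\le t<u(x)$, let $x_t$ be the first point of the ray $x+\R_+e$ at which $u=t$.

\begin{lemma}\label{lem:lim}
If $\Phi$ is continuous on $\R^N\times[0,\infty)$, then
\[
\lim_{M\to\infty}\sum_n\int\eta(x)\psi_n(x)\Phi(x+nhe,u_n(x))\,dx=\int\eta(x)\int_{\mu(x)}^{u(x)}\Phi(x_t,t)\,dt\,dx.
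\]
\end{lemma}
\begin{proof}
For fixed $x$, the sum equals $\eta(x)\int_{\mu_M(x)}^{u(x)}\Phi(x+n_the,u_{n_t}(x))\,dt$, where $n_t$ is the first index with $u_n(x)\le t$. A function on a line has only countably many local minimum values. For all other $t\in(\mu(x),u(x))$ we have $x+n_the\to x_t$. Now apply dominated convergence.
\end{proof}

In particular, the left-hand side of \eqref{eq:sum} tends to
\begin{equation}\label{eq:rhs}
\int\eta\,(F(u)-F(\mu))\ge\int\eta F(u)-\int_\Omega\int_0^{u(x)}f(t)\chi_e(x,t)\,dt\,dx.
\end{equation}

\subsection{The local term}
\begin{lemma}\label{lem:loc}
We have
\[
\limsup_{M\to\infty}\mathcal A_M\le\int\eta\Big(\frac{|\nabla u|^p}p-2|\nabla u|^{p-2}((\partial_eu)^-)^2\Big)+3\int_\Omega\big(\Lambda\ell+\chi_e(x,u(x))\big)|\nabla u|^p.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1:} Telescoping. Since $\psi_n\le|u_{n-1}-u_n|$, H\"older's inequality bounds the terms containing $\nabla\eta$ by $\Lambda Mh\int_\Omega|\nabla u|^p$. Let $W(\xi)=|\xi|^p/p$. Almost everywhere, $\nabla\psi_n=0$ on $\{\psi_n=0\}$ and $\nabla u_n=\nabla\mu_n$ on $\{\psi_n>0\}$. By convexity,
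\begin{equation}\label{eq:tel}
DW(\nabla u_n)\cdot\nabla\psi_n\le W(\nabla\mu_{n-1})-W(\nabla\mu_n).
\end{equation}
Given $y$, let $n\le M$ be the first index with $u_n(y)<u(y)$, if there is one, and put $y_M=y+nhe$. At this index \eqref{eq:tel} can be improved. For almost every $y$ we have $\nabla\mu_{n-1}(y)=\nabla u(y)=:\xi$. Let $\xi'=\nabla u(y_M)$. The reflected vector $\xi-2(\xi\cdot e)e$ has the same length as $\xi$, so convexity also gives
\[
DW(\xi')\cdot(\xi-\xi')\le W(\xi)-W(\xi')+2(\xi\cdot e)(DW(\xi')\cdot e).
\]
Set $g=|\nabla u|^{p-2}(\partial_eu)^-$, and $g(y_M)=0$ if $y_M$ does not exist. Summing over $n$,
\begin{equation}\label{eq:gain}
\sum_nDW(\nabla u_n)\cdot\nabla\psi_n\le W(\nabla u(y))-2(\partial_eu(y))^+g(y_M).
\end{equation}

\textbf{Step 2:} The limit of $g(y_M)$. Fix a line parallel to $e$ on which $u$ is locally absolutely continuous and $g$ is locally integrable, and identify it with $\R$. Outside a Borel null set, every value $t$ is \emph{regular}: $u'$ exists and is nonzero at each point where $u=t$. Consider the components $(y,y^*)$ of $\{u>t\}$ of length less than $\ell$, for all such $t$. Let $S$ and $S^*$ be the sets of their left and right endpoints. We show that $S$ is a countable union of sets on which $g(y_M)\to g(y^*)$ in measure.

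For rational $\rho$, let $S_\rho=\{y\in S:y<\rho<y^*\}$. On $S_\rho$ the level $t=u(y)$ determines $y$ and $y^*$. Both depend continuously on $t$, because $u-t$ changes sign at both endpoints. Hence $|\tilde y-y|/|\tilde y^*-y^*|\to|u'(y^*)|/u'(y)$ as $\tilde y^*\to y^*$ with $\tilde y\in S_\rho$. So the bounded set $S_\rho$ is the union of the relatively closed sets
\[
S_{\rho,j}=\{y\in S_\rho:|\tilde y-y|\le j|\tilde y^*-y^*|\text{ for all }\tilde y\in S_\rho\},\qquad j\in\mathbb N.
\]
Each $y\in S$ satisfies $y^*<y_M\le y^*+h$ for large $M$. Let $S'$ be the part of $S_{\rho,j}$ where this holds, so that $|S_{\rho,j}\setminus S'|\to0$. Points of $S'$ with the same $y_M$ are congruent modulo $h$ and less than $jh$ apart. Thus $y\mapsto y_M$ is a piecewise translation on $S'$ which is at most $j$-to-one. Also, the inverse of $y\mapsto y^*$ is $j$-Lipschitz there. For continuous $\tilde g$ it follows that
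\[
\int_{S'}\big(|g-\tilde g|(y_M)+|g-\tilde g|(y^*)\big)dy\le2j\|g-\tilde g\|_{L^1(\rho,\rho+\ell)}.
\]
Since $\tilde g(y_M)\to\tilde g(y^*)$, the convergence in measure follows.

\textbf{Step 3:} By Fatou's lemma, the bound $\eta(y)\ge(\eta(y^*)-\Lambda\ell)^+$ and the area formula,
\[
\liminf_{M\to\infty}\int_\R\eta\,(u')^+g(y_M)\,dy\ge\int_S\eta(y)u'(y)g(y^*)\,dy\ge\int_{S^*}(\eta-\Lambda\ell)^+|u'|\,g\,dx.
\]
Almost every $x$ with $u'(x)<0$ either belongs to $S^*$ or satisfies $\chi_e(x,u(x))=1$. Integrate over the lines, use Fatou's lemma again, and insert the result in \eqref{eq:gain}.
\end{proof}

\subsection{The nonlocal term}
For $0<\varrho<\ell/4$, write $K(\varrho)$ for the value of $K$ on $|z|=\varrho$, and split $K=K_0+K_1+K_2$ with
\[
K_0=(K-K(\varrho))^+,\qquad K_2=\min\{K,K(\ell/4)\}.
\]
The kernel $K_1$ is Lipschitz and radially nonincreasing, and
\begin{equation}\label{eq:K1}
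K_1+|z||\nabla K_1|\le CK\one_{\{|z|\le\ell/4\}}.
\end{equation}

\begin{lemma}\label{lem:ends}
We have $\mathcal B_M[K_2]\le C\ell^{-sq}\int\eta u^q$ and
\[
\limsup_{M\to\infty}\mathcal B_M[K_0]\le C\int_\Omega\int_{B_{3\varrho}(y)}(\delta u)^qK\,dx\,dy.
\]
\end{lemma}
\begin{proof}
For the first bound, drop $-(\eta\psi_n)(y)$. Then use $\sum_n\psi_n\le u$, and $u_n\le u$ where $\psi_n>0$.

For the second, let $G(t)=(t^+)^q/q$ and write
\[
(\eta\psi_n)(x)-(\eta\psi_n)(y)=\eta(y)(\psi_n(x)-\psi_n(y))+(\eta(x)-\eta(y))\psi_n(x).
\]
If $\psi_n(x)>\psi_n(y)$, then $u_n(x)=\mu_n(x)$, so $\delta u_n\le\delta\mu_n$. If $\psi_n(x)<\psi_n(y)$, then $u_n(y)=\mu_n(y)$, so $\delta u_n\ge\delta\mu_n$. By convexity of $G$,
\[
(\delta u_n)^{q-1}(\psi_n(x)-\psi_n(y))\le(\delta\mu_n)^{q-1}(\psi_n(x)-\psi_n(y))\le G(\delta\mu_{n-1})-G(\delta\mu_n).
\]
The sum over $n$ is at most $G(\delta u)$, which settles the first term. After a translation by $nhe$, the second term contributes at most
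\begin{equation}\label{eq:comm}
\Lambda\int_\Omega\sum_n\int_{B_\varrho(y)}|z|K(z)(\delta u)^{q-1}\psi_n(x-nhe)\,dx\,dy.
\end{equation}

Consider first $|z|<h$. We have $\psi_n(x-nhe)\le|u(x-he)-u(x)|$, and this difference is $O(h^s)$ in $L^q_{\rm loc}$. By H\"older's inequality this part of \eqref{eq:comm} is $O(Mh)\big(\int_\Omega\int_{B_h(y)}(\delta u)^qK\big)^{1-1/q}$, which tends to zero.

For $h\le|z|<\varrho$ we have $|z|K\le Cw$, where
\[
w(z)=\big(\max\{|z|,h\}^{1-N-sq}-(2\varrho)^{1-N-sq}\big)^+.
\]
Fix $y$ and let $H_n(x)=G(\mu_n(x-nhe)-u(y))$. Then $0\le H_n\le H_0=G(\delta u)$. By convexity,
\[
0\le(\delta u)^{q-1}\psi_n(x-nhe)\le H_{n-1}(x-he)-H_n(x).
\]
Multiply by $w(x-y)$, integrate in $x$ and sum by parts. The result is at most
\[
\int\big(w(z)+M|w(z+he)-w(z)|\big)H_0\,dx\le C\ell\int_{B_{3\varrho}(y)}(\delta u)^qK\,dx.
\]
Since $\Lambda\ell\le1$, the lemma follows.
\end{proof}

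\begin{lemma}\label{lem:mid}
The limit $\mathcal B(e)=\lim_M\mathcal B_M[K_1]$ exists, and
\begin{align*}
\frac{\mathcal B(e)+\mathcal B(-e)}2\le{}&\frac1q\iint\eta(x)(\delta u)^q\big(2K_1+(z\cdot e)\partial_eK_1\big)\\
&+C\int_\Omega\int_{B_\ell(x)}(\delta u)^{q-1}K\int_{u(y)}^{u(x)}\big(\Lambda\ell+\chi_e(x,\tau)\big)d\tau\,dy\,dx.
\end{align*}
\end{lemma}
\begin{proof}
\textbf{Step 1:} Reduction to one interval. Apply Lemma \ref{lem:lim} to the continuous function $\Phi(x,t)=\int J_q(t-u(y))K_1(x-y)\,dy$, and use
\[
\frac{J_q(\tau-u(y))}{q-1}=\int_0^\tau(\tau-t)^{q-2}\one_{\{u(y)\le t\}}dt-\int_\tau^\infty(t-\tau)^{q-2}\one_{\{u(y)>t\}}dt.
\]
After renaming the variables in the negative part, we get
\begin{equation}\label{eq:PQ}
\mathcal B(e)=(q-1)\iint_{0<t<\tau}(\tau-t)^{q-2}(P-Q)\,dt\,d\tau,
\end{equation}
where
\[
P=\iint_{\substack{\mu(x)\le\tau<u(x)\\ u(y)\le t}}\eta(x)K_1(x_\tau-y)\,dx\,dy,\qquad
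Q=\iint_{\substack{\mu(y)\le t<u(y)\\ u(x)>\tau}}\eta(y)K_1(x-y_t)\,dx\,dy.
\]
Fix $t<\tau$, and let $x$ and $y$ run over two lines parallel to $e$ at distance $d$. Identify both with $\R$ through the coordinate along $e$. Let $\eta_1,\eta_2$ be the restrictions of $\eta$ to them. The kernel $K_1$ becomes an even function $\kappa(y-x)$, nonincreasing on $\R_+$.

Let $A=\{u>\tau\}$ on the first line and $Z=\{u\le t\}$ on the second. Intersecting $A$ with a very long interval changes neither integral, so we may assume that $A$ is bounded. Both integrals are sums over the components of $A$. For a component $I=(\alpha,\beta)$ with midpoint $m$, set
\[
\Theta(y)=\int_I\kappa(y-x)\,dx,\qquad\kappa_\alpha=\kappa(y-\alpha),\qquad\kappa_\beta=\kappa(y-\beta),\qquad\bar y=2m-y.
\]
Also let $V_i(y_1,y_2)=\int_{\max\{y_1,y_2-\ell\}}^{y_2}\eta_i$ and $\hat y=\inf(Z\cap[y,\infty))$. The contributions of $I$ are
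\[
P_I=V_1(\alpha,\beta)\int_Z\kappa_\beta\,dy,\qquad Q_I=\int_{\{\hat y\le y+\ell\}}\eta_2(y)\Theta(\hat y)\,dy-\int_Z\eta_2\Theta\,dy.
\]

\textbf{Step 2:} A lower bound for $Q_I$. The function $\Theta$ is symmetric about $m$ and decreases to zero on $(m,\infty)$, with $(-\Theta')^+=(\kappa_\beta-\kappa_\alpha)^+$. Fix $y$. If $\zeta\in Z$ satisfies $\max\{2m-\zeta,\zeta-\ell\}<y<\zeta$, then $\hat y\le y+\ell$ and $\zeta\ge m+|\hat y-m|$. So the integral of $-\Theta'$ over all such $\zeta$ is at most $\Theta(\hat y)\one_{\{\hat y\le y+\ell\}}$. Multiplying by $\eta_2(y)$ and using Fubini's theorem,
\[
\int_{\{\hat y\le y+\ell\}}\eta_2(y)\Theta(\hat y)\,dy\ge\int_ZV_2(\bar y,y)(\kappa_\beta-\kappa_\alpha)^+dy.
\]
Therefore $P_I-Q_I\le\int_ZH_I\,dy$, where
\[
H_I(y)=\eta_2\Theta+V_1(\alpha,\beta)\min\{\kappa_\alpha,\kappa_\beta\}+\big(V_1(\alpha,\beta)-V_2(\bar y,y)\big)(\kappa_\beta-\kappa_\alpha)^+.
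\]

\textbf{Step 3:} Estimates for $H_I$. Let $\Theta^\sharp(y)$ be the integral of $K\one_{\{|z|\le\ell/4\}}$ over $x\in I$, where $|z|^2=(x-y)^2+d^2$. By \eqref{eq:K1},
\begin{equation}\label{eq:three}
|I|\min\{\kappa_\alpha,\kappa_\beta\}\le\Theta\le C\Theta^\sharp,\qquad(|y-\beta|+d)(\kappa_\beta-\kappa_\alpha)^+\le C\Theta^\sharp.
\end{equation}
For the last bound, note that for $y>m$ the difference $\kappa_\beta-\kappa_\alpha$ is the integral of $|\kappa'(y-x)|$ over $\alpha<x<y-|y-\beta|$. These points lie in $I$ and satisfy $|y-\beta|+d\le2|z|$. Moreover, for $y>m$,
\[
|V_1(\alpha,\beta)-V_2(\alpha,\beta)|\le\Lambda\ell d,\qquad|V_2(\alpha,\beta)-V_2(\bar y,y)|\le2|y-\beta|.
\]
Hence $|H_I|\le C\Theta^\sharp$ for every $I$.

Now let $|I|<\ell/2$ and $\Theta^\sharp(y)>0$. Then $|y-m|\le\ell/2$ and $d\le\ell/4$. So the cut at length $\ell$ in $V_i$ is inactive, and $\eta_1,\eta_2$ differ from $\eta_1(m)$ by at most $\Lambda\ell$ at all points involved. By \eqref{eq:three},
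\[
|H_I-\eta_1(m)H_I^0|\le C\Lambda\ell\,\Theta^\sharp,\qquad H_I^0=\Theta+|I|\min\{\kappa_\alpha,\kappa_\beta\}-2(y-\beta)(\kappa_\beta-\kappa_\alpha)^+.
\]
For the direction $-e$, the last term of $H_I^0$ is replaced by $-2(\alpha-y)(\kappa_\alpha-\kappa_\beta)^+$. The mean of the two versions of $H_I^0$ is
\[
\Theta+(y-\alpha)\kappa_\alpha-(y-\beta)\kappa_\beta=\int_I\big(2\kappa(y-x)+(y-x)\kappa'(y-x)\big)dx.
\]
If $|I|\ge\ell/2$, then $\chi_e(\cdot,\tau)=1$ on $I$. So in all cases the mean of $H_I$ over the two directions differs from $\int_I\eta(x)(2K_1+(z\cdot e)\partial_eK_1)\,dx$ by at most
\[
C\int_I\big(\Lambda\ell+\chi_e(x,\tau)\big)K\one_{\{|z|\le\ell/4\}}\,dx.
\]
Both quantities vanish unless $y$ is within $5\ell/4$ of $\supp\eta$, so the error integral may be restricted to $x\in\Omega$. Sum over $I$, integrate over $y\in Z$ and over the pairs of lines, and insert the result in \eqref{eq:PQ}. Since $(q-1)\int_{u(y)}^\tau(\tau-t)^{q-2}dt=(\tau-u(y))^{q-1}$, the lemma follows.
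\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poh}]
Let $M\to\infty$ in \eqref{eq:sum} for the directions $e$ and $-e$, using \eqref{eq:rhs} and Lemmas \ref{lem:loc}--\ref{lem:mid}. Then average over $e\in\mathbb S^{N-1}$. The main terms are controlled by
\begin{gather*}
\fint\Big(\frac{|\xi|^p}p-2|\xi|^{p-2}((\xi\cdot e)^-)^2\Big)de=\Big(\frac1p-\frac1N\Big)|\xi|^p\le\frac{|\xi|^p}{p^*},\\
\frac1q\fint\big(2K_1+(z\cdot e)\partial_eK_1\big)de=\frac1q\Big(2K_1+\frac{z\cdot\nabla K_1}N\Big)\le\frac K{q_s^*}+2K\one_{\{|z|\le\varrho\}}.
\end{gather*}
In the terms containing $\chi_e$, use \eqref{eq:chi} at levels above $T$ and $\chi_e\le1$ at the other levels. They contribute at most $C\vartheta\int_\Omega\mathfrak e+C\int_\Omega\mathfrak e_T$. Finally let $\varrho\to0$.
\end{proof}

\section{The Liouville Theorem}\label{sec:liou}
\begin{proposition}\label{prop:energy}
If $a,b\le\e_0$, then every weak solution of \eqref{eq:ab} satisfies $\int_{B_1}F(u)\le C$.
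\end{proposition}
\begin{proof}
Set $\E(R)=\int_{B_R}\mathfrak e$, which is finite. Let $1\le R_1<R_2\le2$ and $\tau=R_2-R_1$. Choose $\eta=1$ on $B_{R_1}$, vanishing outside $B_{R_1+\tau/2}$, with $\Lambda=2/\tau$. For small $\e>0$ let $\ell=\e\tau$, so that $\Lambda\ell=2\e$ and $\Omega\subset B_{R_2}$. By Proposition \ref{prop:univ}, a level $T=C(\e\ell)^{-N/\gamma}$ satisfies
\[
|\{u>T\}\cap B_3|\le(\e\ell)^N.
\]
In particular $\vartheta\le\e^N$. We write $\mathcal R$ for any quantity of the form
\[
C\e^{\min\{1,sq\}}\E(R_2)+C_\e\tau^{-m},
\]
where $C$ and $m$ depend only on the data.

\textbf{Step 1:} The Pohozaev inequality. By \eqref{eq:low} and $F(T)\le T^r$, we have $\int_\Omega\mathfrak e_T\le\mathcal R$. Apply Lemma \ref{lem:poin} in $B_{R_2}$ with $Z=\{u>T\}\cap B_{R_2}$. It bounds $\int((u-T)^+)^p$, and it gives $D_u\ge c(\e\ell)^{-sq}((u-T)^+)^q$. Hence
\begin{equation}\label{eq:lot}
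\int_{B_{R_2}}\big(a\ell^{-p}u^p+b\ell^{-sq}u^q\big)\le\mathcal R.
\end{equation}
With $X=\int\eta F(u)$ and $Y=\int\eta(a|\nabla u|^p+bD_u)$, Proposition \ref{prop:poh} now reads
\begin{equation}\label{eq:XY}
X\le Y/r_*+\mathcal R.
\end{equation}

\textbf{Step 2:} The Nehari inequality. Testing \eqref{eq:ab} with $\eta u$ gives
\[
Y\le rX+a\int u|\nabla u|^{p-1}|\nabla\eta|+b\iint(\delta u)^{q-1}u(y)(\eta(y)-\eta(x))^+K.
\]
By Young's inequality, the second term and the part $|x-y|<\ell$ of the third are at most
\[
C\Lambda\ell\int_{B_{R_2}}\big(\mathfrak e+a\ell^{-p}u^p+b\ell^{-sq}u^q\big),
\]
which is at most $\mathcal R$ by \eqref{eq:lot}. Proposition \ref{prop:univ} gives $b\int u^{q-1}(1+|x|)^{-N-sq}\le C$. So the part $|x-y|\ge\ell$ is at most $C\ell^{-N-sq}\int\eta u$. This is also at most $\mathcal R$, because $u^{r_0}\le1+F(u)$. Thus $Y\le rX+\mathcal R$.

Since $r<r_*$, this and \eqref{eq:XY} give $\E(R_1)\le X+Y\le\mathcal R$. Fix $\e$ small and apply Lemma \ref{lem:it}(i).
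\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}]
The condition $r<r_*$ says that $N(1-p/r)<p$ and $N(1-q/r)<sq$. Choose $\theta>N$ such that both inequalities remain true with $\theta$ in place of $N$. For large $R$ define $t\in(0,1)$ by $F(t)=R^{-\theta}$. By \eqref{eq:f} we have $F(t)\ge F(1)t^r$, so $t=O(R^{-\theta/r})$.

The function $u(R\,\cdot)/t$ solves \eqref{eq:ab} with primitive $F(t\,\cdot)/F(t)$ and coefficients
\[
a=t^pR^{\theta-p},\qquad b=t^qR^{\theta-sq}.
\]
Both tend to zero as $R\to\infty$. Proposition \ref{prop:energy} gives
\[
\int_{B_R}F(u)\le CR^NF(t)=CR^{N-\theta}\longrightarrow0.
\]
Hence $u\equiv0$.
\end{proof}

\section{The Threshold for the Linear Operator}\label{sec:end}
In view of Theorems \ref{thm:ex} and \ref{thm:liou}, it remains to treat $m=\frac{N+2s}{N-2s}$ in Theorem \ref{thm:end}. After rescaling, $\Lo$ has symbol $|\xi|^2+|\xi|^{2s}$. Put $\nu=N-2s$, and let $G$ be the kernel with $\widehat G=(|\xi|^2+|\xi|^{2s})^{-1}$.

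\begin{lemma}\label{lem:G}
Let $N\ge2$ and $1/2\le s<1$. Then $G$ and $H=\nu G+x\cdot\nabla G$ are positive and radially decreasing, and $G\le C|x|^{-\nu}$.
\end{lemma}
\begin{proof}
A computation gives $\widehat H=(2-2s)(|\xi|+|\xi|^{2s-1})^{-2}$. Thus $\widehat G$ and $\widehat H$ are negative powers of Bernstein functions of $|\xi|^2$, hence completely monotone in $|\xi|^2$. They vanish at infinity, so by Bernstein's theorem $G$ and $H$ are positive mixtures of Gaussians. Likewise, $(1+|\xi|^{2-2s})^{-1}$ is the Fourier transform of a probability measure which is a mixture of Gaussians, and $G$ is its convolution with $c|x|^{-\nu}$. The convolution of $|x|^{-\nu}$ with any centred isotropic Gaussian is at most $C|x|^{-\nu}$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
We use moving spheres in the integral form of \cite{CLO,Li}. Suppose that $u\not\equiv0$ is a nonnegative weak solution.

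\textbf{Step 1:} We have $u=G*u^m$. If $\varphi$ and its derivatives up to order two are $O((1+|x|)^{-N-2s})$, then so is $\Lo\varphi$. By cutting off, $\int u\,\Lo\varphi=\int u^m\varphi$ for all such smooth $\varphi$, first for $\varphi\ge0$ and then in general. Take $\varphi=(1+|x/R|^2)^{-(N+2s)/2}$ with $R\ge1$, for which $|\Lo\varphi|\le CR^{-2s}\varphi$. H\"older's inequality gives $\int_{B_R}u^m\le CR^{\nu/2}$.

Therefore $G*u^m$ is finite and continuous, and the averages over $B_R$ of $u$ and of $G*u^m$ tend to zero. The difference $u-G*u^m$ annihilates $\Lo\varphi$ for every Schwartz function $\varphi$. Its Fourier transform is thus supported at the origin. So it is a polynomial, and hence zero. In particular, $u$ is continuous and positive.

\textbf{Step 2:} Inversion. For $\lambda>0$ let $x^*=\lambda^2x/|x|^2$ and $u_\lambda(x)=(\lambda/|x|)^\nu u(x^*)$. For $|x|,|y|>\lambda$ put
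\[
\alpha=\frac\lambda{|x|},\qquad\beta=\frac\lambda{|y|},\qquad d=|x-y|,\qquad d'=\frac{|x^*-y|}\alpha=\frac{|x-y^*|}\beta>d.
\]
Write $G_\tau(d)=\tau^\nu G(\tau d)$, so that $\partial_\tau G_\tau(d)=\tau^{\nu-1}H(\tau d)>0$. The change of variables $y\mapsto y^*$ in $B_\lambda$ gives
\begin{equation}\label{eq:ms}
u(x)-u_\lambda(x)=\int_{|y|>\lambda}\big(A_1\,(u^m-u_\lambda^m)+A_2\,u_\lambda^m\big)dy,
\end{equation}
where $A_1=G_1(d)-G_\alpha(d')$ and $A_2=A_1+G_\beta(d')-G_{\alpha\beta}(d)$. By Lemma \ref{lem:G}, $0<A_1\le Cd^{-\nu}$ and
\[
A_2=\int_{\alpha\beta}^1\tau^{\nu-1}H(\tau d)\,d\tau-\int_\beta^\alpha\tau^{\nu-1}H(\tau d')\,d\tau>0.
\]

\textbf{Step 3:} Moving the sphere. Let $\Sigma_\lambda=\{|x|>\lambda:u<u_\lambda\}$, and let $\Sigma_\lambda^*\subset B_\lambda$ be its image under the inversion. By \eqref{eq:ms} and the Hardy--Littlewood--Sobolev inequality,
\[
\|u_\lambda-u\|_{L^{m+1}(\Sigma_\lambda)}\le C\|u\|_{L^{m+1}(\Sigma_\lambda^*)}^{m-1}\|u_\lambda-u\|_{L^{m+1}(\Sigma_\lambda)}<\infty.
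\]
Hence $\Sigma_\lambda=\emptyset$ whenever $\|u\|_{L^{m+1}(\Sigma_\lambda^*)}$ is small, and in particular for small $\lambda$. The set of $\lambda$ with $\Sigma_\lambda=\emptyset$ is closed in $(0,\infty)$. It is also open: for such $\lambda$, \eqref{eq:ms} gives $u>u_\lambda$ on $\{|x|>\lambda\}$, so $|\Sigma_{\lambda'}^*|\to0$ as $\lambda'\to\lambda$. Thus $u\ge u_\lambda$ outside $B_\lambda$ for all $\lambda$, and the same holds for spheres with any centre.

Given $x\ne x'$, apply this to spheres whose inversions exchange $x$ and $x'$, with $x$ outside, and let the radii tend to infinity. We get $u(x)\ge u(x')$. So $u$ is a positive constant, which does not solve \eqref{eq:linear}.
\end{proof}

\end{document}
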